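# The space of closed subgroups of ℝⁿ is algebraic if and only if n is even

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Chabauty space of $\mathbb R^n$ is homeomorphic to a real algebraic set if and only if $n$ is even. For every $n$ it is a compact polyhedron, and its partition into isomorphism types is a Thom–Mather stratification. This answers a question of Kloeckner. The even case combines a local study of the space with an algebraization theorem, valid in every dimension, for spaces built from manifolds whose ends have vanishing Euler characteristic.

## 1. Introduction

Write $\mathscr C=\mathscr C(\mathbb R^n)$ for the set of closed subgroups of $\mathbb R^n$. It carries a compact metrizable topology, due to Chabauty: $\Gamma_i\to\Gamma$ when every point of $\Gamma$ is a limit of points $x_i\in\Gamma_i$, and every cluster point of a sequence $x_i\in\Gamma_i$ lies in $\Gamma$. A subgroup isomorphic to $\mathbb R^p\times\mathbb Z^q$ has *type* $(p,q)$, and these subgroups form a manifold $\mathscr C^{(p,q)}$. The lattices form a dense open subset of dimension $n^2$.

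For $n=1$ the space is a segment. The case $n=2$ was settled in [HP] by means of the invariants $g_2,g_3$ of a lattice.

**Theorem A (Hubbard–Pourezza).** *The space $\mathscr C(\mathbb R^2)$ is homeomorphic to $S^4$.*

For $n\ge3$ it is singular. Kloeckner [K] showed that it is a simply connected Goresky–MacPherson stratified space. His first open question asks whether it is stratified in the sense of Thom and Mather, hence triangulable, and beyond this whether it can be made into an algebraic variety. We answer both parts.

**Theorem B.** *For all $n$, the space $\mathscr C(\mathbb R^n)$ is homeomorphic to a compact semialgebraic set in which the $\mathscr C^{(p,q)}$ are semialgebraic. In particular it is triangulable. The $\mathscr C^{(p,q)}$ form a Thom–Mather stratification.*

The answer to the second part, which is our main result, depends on parity.

**Theorem C.** *The space $\mathscr C(\mathbb R^n)$ is homeomorphic to a real algebraic set if and only if $n$ is even. In that case the homeomorphism can be chosen to carry the non-lattices onto an algebraic subset.*

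The odd case follows from Sullivan's theorem that links in a real algebraic set have even Euler characteristic [Su]. Existence is harder. Real algebraic sets have been characterized topologically up to dimension three [AK2]. In higher dimensions there are existence theorems for special classes, such as isolated singularities with bounding links [AK1] and PL manifolds [AT]. On the other hand, McCrory and Parusiński found $2^{43}-43$ independent local obstructions already in dimension four (see [MP]). Our first new case has dimension $16$. Moreover, in contrast with $n=2$, no algebraic model can be compatible with rotations (Remark 6.2).

We therefore prove a general criterion. Let $U$ be a locally closed semialgebraic subset of a compact semialgebraic set, semialgebraically homeomorphic to a Nash manifold of pure dimension. Call $U$ *balanced* if $\chi(U)=0$ and $\chi(U\cap B)=0$ for every sufficiently small ball $B$ centred at a point of $\overline U\smallsetminus U$.

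**Theorem D (algebraization).** *Let $X_0\subset X_1\subset\dots\subset X_s=X$ be compact semialgebraic sets. Assume that $X_0$ is semialgebraically homeomorphic to a real algebraic set and that every layer $X_i\smallsetminus X_{i-1}$ is balanced. Then there is a homeomorphism of $X$ onto a real algebraic set that carries each $X_i$ onto an algebraic subset.*

Here is the idea. A manifold is easily realized as a union of components of an algebraic set. The difficulty is that the other components accumulate on the lower layers. We make a layer bound a manifold $T$, realize the interior of $T$ in this way, and look for a spine of $T$ that is cut out by a single inequality on each piece of an algebraic partition. The boundary of a thin neighbourhood of such a spine is algebraic and avoids the unwanted components. Because Euler characteristics vanish, the spine can be built from families of circles. Each family is replaced by $2^r$ algebraically conjugate copies, and a system of switches turns these copies into one circle with trees attached. The use of spines comes from Akbulut and King [AK1], and that of circles from Asimov's round handles [As].

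Section 2 contains preliminaries and the semialgebraic structure. Sections 3 and 4 construct the spines. Section 5 is the local study of $\mathscr C$ and completes Theorem B. Theorems D and C are proved in Section 6, and Section 7 lists some questions.

## 2. Semialgebraic sets and reduced bases

### 2.1. Conventions

Sets and maps are semialgebraic, except in Section 5, in the flow of Section 6, and in the conclusions of Theorems C and D. With the same exceptions, *smooth* means semialgebraic and $C^1$. *Nash* means semialgebraic and analytic. We use the following results.

**(S1)** [Sh] A manifold with a finite smooth atlas is diffeomorphic to a closed Nash submanifold of a Euclidean space. Continuous (resp. smooth) maps between Nash manifolds have $C^0$ (resp. $C^1$) Nash approximations within any positive continuous error function. Close approximations of diffeomorphisms are diffeomorphisms. Collars and rounding of corners are thus available, and compact differentiable manifolds and their diffeomorphisms may be taken Nash.

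**(S2)** [CS, FKS] A proper Nash submersion $M\to\mathbb R^\nu$ is Nash trivial. The trivialization can be chosen to respect $\partial M$ and finitely many closed Nash hypersurfaces, if these have normal crossings and all their intersections submerse onto $\mathbb R^\nu$.

**(S3)** (Artin–Mazur, [BCR, §8.4]) A Nash manifold with finitely many Nash functions on it can be identified with a union of components of a nonsingular algebraic set, so that the functions become polynomial.

**(S4)** (Mostowski, [BCR, §2.7]) Given two disjoint closed subsets of $\mathbb R^a$, some function $\sum A_i\sqrt{B_i}$, with $A_i,B_i$ polynomials and $B_i>0$, is positive on one and negative on the other.

**(S5)** (Łojasiewicz, [BCR, §2.6]) Put $\eta_k(w)=(k+w)^{-k}$. If $w\ge0$ and $f$ is bounded below by a positive constant on each set $\{w\le R\}$, then $f>\eta_k(w)$ for all large $k$.

We push forward constructible functions using the compactly supported Euler characteristic $\chi_c$. The dual $\mathsf D\varphi(x)$ is the $\chi_c$-integral of $\varphi$ over a small open ball around $x$. The operator $\mathsf D$ commutes with proper push-forward [MP]. A locally closed $m$-manifold $U$ is balanced if and only if
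$$\chi_c(U)=0\quad\text{and}\quad \mathsf D\mathbf 1_U=(-1)^m\mathbf 1_U .\tag{1}$$

We also need a form of the gluing construction of Akbulut and King [AK2, §II.6].

**Lemma 2.1.** *Let $V$ and $Z\subset\mathbb R^N$ be compact algebraic sets, $A\subset V$ an algebraic subset, and $f:V\to\mathbb R^N$ a regular map with $f(A)\subset Z$. Then $V\cup_{f|A}Z$ is semialgebraically homeomorphic to an algebraic set containing $Z$ as an algebraic subset.*

*Proof.* Place $V$ in a unit sphere, and write $A=\{g=0\}$, $Z=\{h=0\}$. Let $G(v,x,u)$ be a polynomial equation of the graph of $(f,g)$, let $d>\deg G$, and put $t=h(x)^2+u^2$. Consider the algebraic set of triples $(y,x,u)$ with
$$|y|^2=t^2,\qquad t^dG(y/t,x,u)=0 .$$
Its part $t=0$ is $0\times Z\times0$. Its part $t\neq0$ is the bijective image of $V\smallsetminus A$ under $v\mapsto(tv,f(v),g(v))$. ∎

### 2.2. Reduced bases

Let $\mathfrak S$ be the compact set of triples $(e,a,u)$, where $e$ is an orthonormal basis of $\mathbb R^n$, $a\in[0,\infty]^n$ satisfies $a_i\le2a_{i+1}$, and $u_{ij}\in[-1,1]$ for $i<j$. If $p$ of the $a_i$ vanish and $q$ are positive and finite, put
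$$\Gamma(e,a,u)=\langle e_1,\dots,e_p\rangle+\sum_{p<j\le p+q}\mathbb Z\,b_j,\qquad b_j=a_je_j+\sum_{i<j}u_{ij}a_ie_i .$$

This map is continuous. Indeed, take a sequence whose limit has type $(p,q)$. The intersection of $\Gamma$ with $\langle e_1,\dots,e_p\rangle$ becomes dense, the vectors $b_{p+1},\dots,b_{p+q}$ converge, and elements of $\Gamma$ outside $\langle e_1,\dots,e_{p+q}\rangle$ are at distance at least $\min_{j>p+q}a_j$ from that subspace. The map is onto by Hermite reduction, which even gives $a_i\le\frac2{\sqrt3}a_{i+1}$ and $|u_{ij}|\le\frac12$.

**Proposition 2.2.** *The space $\mathscr C$ has a structure of compact semialgebraic set for which $\mathfrak S\to\mathscr C$ is semialgebraic. Each $\mathscr C^{(p,q)}$ is semialgebraically homeomorphic to a Nash manifold.*

*Proof.* Two triples give the same subgroup when they have the same type and the same $\langle e_1,\dots,e_p\rangle$, and their bases $(b_j)$ differ by an element of $\mathrm{GL}_q(\mathbb Z)$. By the Siegel property [Bo, §4], only finitely many such elements occur. So the equivalence relation is closed and semialgebraic, and the quotient is semialgebraic [Br].

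The set $\mathscr C^{(p,q)}$ is the quotient by $\mathrm{GL}_q(\mathbb Z)$ of the Nash manifold of $p$-planes $V$ equipped with $q$ independent vectors of $V^\perp$. The open subset where the inequalities defining $\mathfrak S$ are strict for these vectors maps onto $\mathscr C^{(p,q)}$ by a semialgebraic local homeomorphism. Such a map is injective on the members of a finite open cover. This gives a finite Nash atlas, and (S1) applies. ∎

Siegel sets are used in the same way for arithmetic quotients in [BKT].

## 3. Controlled manifolds

### 3.1. Definitions

A *control* on a space is a bounded continuous map $\phi=(\phi_0,\beta)$ to $\mathbb H=\mathbb R^N\times(0,\infty)$. The space is *proper* if $\phi$ is proper. Its *frontier* is the set of $z\in\mathbb R^N$ such that $(z,0)$ is in the closure of the image.

Two controls are *asymptotic* if, along any sequence, one tends to a point $(z,0)$ exactly when the other tends to the same point. Asymptotic controls can be interpolated linearly, and we pass freely from one to another. A diffeomorphism is *controlled* if it carries the control of its source to one asymptotic to that of its target.

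Let $U$ be a proper $m$-manifold without boundary, with frontier $Z$. We call it *balanced* if $\chi_c(U)=0$ and $\mathsf D\phi_*\mathbf 1_U=(-1)^m\phi_*\mathbf 1_U$ on $\mathbb R^{N+1}$. This is unaffected by an asymptotic change of control. To see this, compactify $U$ so that both controls extend: they agree at infinity, where $\mathsf D\mathbf 1_U-(-1)^m\mathbf 1_U$ is supported.

Take $\beta$ smooth. A small level set of $\beta$, mapped to $Z$ by $\phi_0$ and a neighbourhood retraction, defines a class in unoriented bordism,
$$\partial[U]\in\mathfrak N_{m-1}(Z).$$
We use two facts from [CF]. There is a natural isomorphism $\mathfrak N_*(Z)\cong H_*(Z;\mathbb Z/2)\otimes\mathfrak N_*$, and bordism classes are determined by Stiefel–Whitney numbers.

A noncompact layer $U\subset X\subset\mathbb R^N$ is controlled by $x\mapsto(x,\operatorname{dist}(x,\overline U\smallsetminus U))$. If it is balanced in the sense of the introduction, then it is balanced in the present sense, by (1). For a compact layer we put $\partial[U]=0$.

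### 3.2. Round manifolds

Let $T$ be a proper manifold with boundary. A closed set $K\subset T$ contained in the interior is a *spine* if there is a controlled diffeomorphism
$$\partial T\times(0,1]\to T\smallsetminus K$$
that is the identity on $\partial T\times1$. Here the source is controlled through $\partial T$.

A *tube* is a product $Q=\Sigma\times D^b$, where $b\ge0$ and $\Sigma$ is a compact annulus or Möbius band. It has a core circle.

**Definition 3.1.** The manifold $T$ is *round* if it has a spine filtered by closed sets $\varnothing=K_0\subset\dots\subset K_s$ with the following property. Each $K_i\smallsetminus K_{i-1}$ has a closed neighbourhood $\mathbb R^\nu\times Q$ in $T\smallsetminus K_{i-1}$, disjoint from $\partial T$, in which it is $\mathbb R^\nu\times\text{core}$. On this neighbourhood the control is asymptotic to one that factors through $\mathbb R^\nu$.

**Lemma 3.2.** *Let $T_1$ be round, $W$ compact and round, and $E$ a closed disc or half-space. Let $T$ be a proper manifold obtained by attaching $E\times W$ to $T_1$ along a closed codimension-zero embedding $\partial E\times W\subset\partial T_1$. If the control on $E\times W$ factors through $E$, then $T$ is round.*

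*Proof.* Let $K$ be the spine of $T_1$. The open collar $T_1\smallsetminus K$ prolongs $E\times W$ to a closed subset $E^+\times W$ of $T\smallsetminus K$, where $E^+=E\cup\partial E\times(0,1]$ is a Euclidean space. Continue the filtration of $K$ by the sets $K\cup E^+\times K_i(W)$. They have the required neighbourhoods.

Write $\partial T_1=M\cup\partial E\times W$. The complement of the last set of the filtration is
$$M\times(0,1]\ \cup\ E\times\partial W\times(0,1]\ \cup\ \partial E\times\partial W\times(0,1]^2 .$$
Straightening the corner turns this into an open collar on $\partial T=M\cup E\times\partial W$. The straightening only changes the two coordinates normal to $\partial E\times\partial W$, within collars as thin as we like, so it is controlled. ∎

A *round $a$-handle* is a product $D^a\times Q$, attached along $S^{a-1}\times Q$. By the lemma, compact manifolds built from round handles are round. They have Euler characteristic zero.

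**Lemma 3.3.** *Let $W$ be a compact $d$-manifold with nonempty boundary $F$. If $\chi(F)=0$ and $\chi(W)$ is even, then $F$ bounds a compact $W'$ built from round handles such that $W\cup_FW'$ is null-bordant.*

*Proof.* If $d=2$, use Möbius bands; a surface of even Euler characteristic bounds.

If $d=3$, the bordism condition is automatic. A round $1$-handle attached along the boundaries of two discs changes $F_1\sqcup F_2$ into $(F_1\#F_2)\sqcup S^2$, and the dual round $1$-handle reverses this move. If $F$ has $c$ components, their connected sum has Euler characteristic $2-2c$. It is therefore a sum of $c$ tori or of $c$ Klein bottles. So we reach $F$ by starting from $c$ tubes.

Let $d\ge4$. By interior connected sums, among the components and with copies of $S^1\times S^{d-1}$ and $S^2\times S^{d-2}$, we make $W$ connected with $\chi(W)=0$. We use Asimov's fundamental lemma [As]: for $1\le a\le d-2$, handles of indices $a$ and $a+1$ attached disjointly to one boundary component form a round $a$-handle.

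Put $A_j=S^j\times D^{d-j}$. A trivial $j$-handle creates a boundary summand $A_j$, which a $(j+1)$-handle removes. Take an ordered handle decomposition of $W$ with one $0$-handle and no $d$-handle. Start with the tube $A_1$ in place of the $0$-handle. Attach each handle of index between $1$ and $d-2$ together with a trivial handle of adjacent index in the same range. Next, as long as $j+2\le d-2$, trade each extra summand $A_j$ for $A_{j+2}$ by one round handle. The boundary stays connected throughout, and only extra summands $A_{d-3}$ and $A_{d-2}$ remain.

To obtain $W$ we must now attach, disjointly, one $(d-2)$-handle for each $A_{d-3}$ and some $(d-1)$-handles. These are equal in number, since $\chi(W)=0$. Slide each summand $A_{d-3}$ next to the attaching sphere of its own $(d-1)$-handle, and apply Asimov's lemma to each pair. ∎

### 3.3. Capping off the ends

Let $U$ be a proper balanced $m$-manifold whose frontier $Z$ has dimension $j\ge0$.

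**Lemma 3.4.** *After an asymptotic change of control, $Z$ has a triangulation with the following property. To the open $j$-simplices $\tau$ correspond disjoint closed codimension-zero submanifolds $E_\tau\times F_\tau$ of $U$, where*
$$E_\tau=\{(z,t):z\in\tau,\ 0<t\le\epsilon(z)\}$$
*is closed in $\mathbb H$, and $F_\tau$ is a nonempty closed manifold with $\chi(F_\tau)=0$. On $E_\tau\times F_\tau$ the control is the projection to $E_\tau$, and the rest of $U$ does not accumulate on $\tau$.*

*Proof.* Take $\phi$ Nash. Let $Z^\circ$ be the open part of $Z$ that is a Nash $j$-manifold. Let $\pi$ be the retraction of a tubular neighbourhood of $Z^\circ$ whose closed fibres meet $Z$ only at their centres. The map $(\pi\phi_0,\beta)$ is proper over the points of $Z^\circ\times(0,\infty)$ near $Z^\circ\times0$. Its critical values form a set of dimension at most $j$, which accumulates on $Z^\circ\times0$ along a set of dimension less than $j$.

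Triangulate $Z$ by Nash simplices so that the $j$-simplices lie in $Z^\circ$ and avoid this set. Choose a small smooth $\epsilon>0$ on $\tau$, tending to zero at $\partial\tau$. By (S2) our map is trivial over $\{0<t<3\epsilon(z)\}$. We may assume that $|\phi_0-z|\le\operatorname{dist}(z,\partial\tau)$ there. Interpolating between $\phi_0$ and $z$ on $\epsilon\le t\le2\epsilon$ gives the new control.

Finally, at $(z,0)$ with $z\in\tau$, the function $\mathsf D\phi_*\mathbf 1_U$ equals $\pm\chi(F_\tau)$, while $\phi_*\mathbf 1_U$ vanishes. ∎

Let $Z_1$ be the $(j-1)$-skeleton. The image of $\partial[U]$ in $\mathfrak N_{m-1}(Z,Z_1)=\bigoplus_\tau\mathfrak N_{m-j-1}$ is $([F_\tau])_\tau$.

Suppose that each $F_\tau$ bounds. By Lemma 3.3, applied after adding a projective space if necessary, it bounds a round $W_\tau$ with $\chi(W_\tau)=0$. We *cap off* $U$ by forming
$$U_1=\Big(U\smallsetminus\bigcup\operatorname{int}E_\tau\times F_\tau\Big)\cup\bigcup\partial E_\tau\times W_\tau ,$$
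controlled through $\partial E_\tau$ on the new pieces. It has three properties.

(a) The frontier of $U_1$ is $Z_1$, and $\phi_*\mathbf 1_{U_1}=\phi_*\mathbf 1_U$. So $U_1$ is balanced.

(b) The class $\partial[U_1]$ maps to $\partial[U]$, because attaching the $E_\tau\times W_\tau$ to $U_1\times[0,1]$ gives a proper bordism to $U$.

(c) If $W_\tau$ is replaced by $W'_\tau$, with $W_\tau\cup W'_\tau$ bordant to $N_\tau$, then $\partial[U_1]$ changes by $[\partial\tau\times N_\tau]$. Every closed $(m-j)$-manifold $N_\tau$ of even Euler characteristic arises in this way with $W'_\tau$ round: apply Lemma 3.3 to $W_\tau\sqcup N_\tau$.

**Proposition 3.5.** *A noncompact proper balanced manifold $U$ with $\partial[U]=0$ is the boundary of a round manifold.*

*Proof.* We use induction on $j$. The $F_\tau$ bound, so we can cap off. By Lemma 3.2 it is enough to choose the $W_\tau$ so that $U_1$ bounds a round manifold.

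If $j=0$, then $U_1$ is compact and $\chi(U_1)=0$. Changing one $W_\tau$ as in (c), with $N_\tau=U_1$, makes $U_1$ null-bordant. Lemma 3.3 then applies.

If $j>0$, then (b) and the exact sequence of $(Z,Z_1)$ give $\partial[U_1]=\sum[\partial\tau\times N_\tau]$ for some closed $(m-j)$-manifolds $N_\tau$. Apply Lemma 3.4 to $U_1$. Its fibre over a generic point of a $(j-1)$-simplex $\tau'$ has Euler characteristic zero and is bordant to $\bigsqcup_{\tau>\tau'}N_\tau$. Hence $\sum\chi(N_\tau)\tau$ is a cycle modulo $2$.

Add $\mathbb RP^{m-j}$ to each $N_\tau$ of odd Euler characteristic; these occur only for $m-j$ even. The sum $\sum[\partial\tau\times N_\tau]$ is unchanged, since a null-homologous union of singular spheres has no nonzero Stiefel–Whitney number. Now (c) lets us arrange $\partial[U_1]=0$, and the induction hypothesis applies. ∎

### 3.4. Removing the bordism class

**Lemma 3.6.** *The filtration in Theorem D can be refined so that every layer $U$ is balanced and satisfies $\partial[U]=0$.*

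*Proof.* Let $U$ be a noncompact layer of dimension $m$, with frontier $Z$. Closed manifolds of dimension at most three and Euler characteristic zero bound. So we can cap off as long as the frontier has dimension at least $m-4$. By (b), the components of $\partial[U]$ lie in the groups $H_j(Z;\mathbb Z/2)$ with $j\le m-5$.

Triangulate $(\overline U,Z)$. The class $\partial[U]$ vanishes in $\overline U$. It therefore vanishes in the union of $Z$ with the $(m-4)$-skeleton.

For each open simplex $\sigma\subset U$ of dimension at most $m-4$, let $\mathbb T_\sigma$ be a circle or a $2$-torus, chosen so that $\sigma\times\mathbb T_\sigma$ has even codimension. Take an $m$-simplex having $\sigma$ as a face. Its slice normal to $\sigma$ is a cone of dimension at least four. This cone contains a polyhedral copy of $\mathbb T_\sigma$ that passes through the apex and otherwise lies in the interior. Scale this copy by a positive function on $\sigma$ that tends to zero at $\partial\sigma$. We obtain a set $C_\sigma\cong\sigma\times\mathbb T_\sigma$ that contains $\sigma$ and has frontier $\partial\sigma$. Working by increasing dimension with small scales, we make the $C_\sigma$ disjoint.

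Take the $C_\sigma$ as layers in this order, followed by $U'=U\smallsetminus\bigcup C_\sigma$. Each $C_\sigma$ is balanced and has $\partial[C_\sigma]=0$, since $\mathbb T_\sigma$ bounds and has Euler characteristic zero. The layer $U'$ is balanced by (1), because the codimensions are even. Its frontier contains $Z$ and the $(m-4)$-skeleton, and $\partial[U']$ is the image of $\partial[U]$. So $\partial[U']=0$. ∎

## 4. Principal spines

### 4.1. Principal sets

Call $S\subset\mathbb R^a$ *principal* if $2\cdot\mathbf 1_S$ is a finite sum of signs of polynomials. Disjoint unions of principal sets are principal. We need two further facts.

**(P1)** Let $e:Y\to\mathbb R^a$ be a regular map with finite fibres on an algebraic set, and $h$ a regular function on $Y$. Then $2e_*\mathbf 1_{\{h>0\}}$ is a sum of signs of polynomials. Indeed, it counts the points in the fibres of $\{(y,t):t^2h(y)=1\}$, and the fibrewise Euler characteristic of a regular map is always such a sum [PS].

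**(P2)** If $S$ is principal and $Y$ is irreducible, there is a polynomial $h$, not identically zero on $Y$, such that $S$ agrees with $\{h>0\}$ on $Y\cap\{h\ne0\}$. Indeed, write $2\cdot\mathbf 1_S=\sum_{i=1}^\mu\operatorname{sgn}h_i$ on $Y$, with no $h_i$ identically zero. Off their zeros, exactly $\mu/2-\mathbf 1_S$ of the $h_i$ are negative. So $h=\pm\prod h_i$ works.

**Lemma 4.1.** *Let $K\subset\mathbb R^a$ be closed and principal. There is a function $P(x,t)$, polynomial in $t$ with regular coefficients, such that on $\mathbb R^a\times(0,1]$:*

1. *$P>0$ when $x\in K$;*
2. *$\partial_tP>0$ wherever $P\ge0$;*
3. *if $x\notin K$, then $P(x,t)<0$ for small $t$.*

*Proof.* We obtain these properties for $x$ in an algebraic set $Y$, by Noetherian induction. Apply (P2) to one component of $Y$, and multiply by the square of an equation of the other components. This gives $h$ such that $Y_1=Y\cap\{h=0\}$ differs from $Y$ and $K$ agrees with $\{h>0\}$ on $Y\smallsetminus Y_1$. Let $P_1$ work over $Y_1$, and put
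$$P=th+t^k\eta_k(|x|^2)P_1,\qquad k\ge2 .$$
Property 3 holds over $Y$.

Let $B\subset Y\times(0,1]$ be the closed set where either $P_1\ge0\ge\partial_tP_1$, or $x\in K$ and $P_1\le0$. The function $h$ does not vanish on $B$. By the Łojasiewicz inequality, for large $k$ both $P$ and $\partial_tP$ have the sign of $h$ on $B$. This gives properties 1 and 2 on $B$.

Consider a point outside $B$. If $x\in K$, then $h\ge0$, $P_1>0$ and $\partial_tP_1>0$, so $P$ and $\partial_tP$ are positive. If $x\notin K$, then $h\le0$. In that case $P\ge0$ forces $P_1\ge0$, hence $\partial_tP_1>0$, and
$$t\,\partial_tP=P+t^k\eta_k(|x|^2)\big((k-1)P_1+t\,\partial_tP_1\big)>0 .\qquad∎$$

### 4.2. A principal family of circles

**Lemma 4.2.** *Let $\Omega$ be a Nash manifold with finitely many given Nash functions. For some $r\ge1$, the manifold $\Omega\times\{\pm1\}^r$ is Nash diffeomorphic to an algebraic set on which the given functions are regular. This set also carries regular functions $s_l(\omega,g)=g_l\,a_l(\omega)$, for $1\le l\le r$, with $0<a_l<1$.*

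*Proof.* Use (S3). By (S4), choose $\sum_{l<r}A_l\sqrt{B_l}$ positive on $\Omega$ and negative on the other components. Adjoin variables subject to
$$s_l^4=B_l\quad(l<r),\qquad s_r^2=\sum_{l<r}A_ls_l^2 .$$
Finally replace $s_l$ by $s_l/(1+s_l^2)$. ∎

The next lemma is the heart of the construction. One inequality can test only one of the signs $g_l$. We single out one sheet by testing the signs one after another, as a branching program does (compare [Ba]).

**Lemma 4.3.** *Let $\Sigma$ be a compact Nash annulus or Möbius band, and let $e:\mathbb R^\nu\times\operatorname{int}\Sigma\to\mathbb R^a$ be an injective Nash map. There is a set $S\subset\mathbb R^\nu\times\operatorname{int}\Sigma$ such that $e(S)$ is principal and a fibre-preserving diffeomorphism of $\mathbb R^\nu\times\Sigma$ carries $S$ to $\mathbb R^\nu\times\Theta$. Here $\Theta$ is a compact connected graph with a single cycle, and this cycle is isotopic to the core.*

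*Proof.* **A directed graph.** Choose oriented Nash circles $c_i$ that bound discs in $\operatorname{int}\Sigma$, are in general position, and have a connected union carrying $H_1(\Sigma;\mathbb Z/2)$. Write $c_i$ as the regular zero set of a Nash function $f_i$ on $\Sigma$.

The union is a directed graph with two incoming and two outgoing edges at each vertex. It is strongly connected, so its directed simple cycles span its homology. One of them, $\gamma$, is nonzero in $H_1(\Sigma;\mathbb Z/2)$. Mark one outgoing edge at each vertex. On $\gamma$, mark the edge of $\gamma$. Elsewhere, mark the first edge of a shortest directed path to $\gamma$. Following marked edges always leads into $\gamma$.

For each vertex $v$, choose a Nash function $\kappa_v\ge0$ on $\Sigma$ that vanishes at $v$ and at no other vertex. Apply Lemma 4.2 to $\Omega=\mathbb R^\nu\times\operatorname{int}\Sigma$, with the functions $e$, $f_i$, $\kappa_v$ and the coordinates $u$ of $\mathbb R^\nu$. Put $G=\{\pm1\}^r$. The set $\Omega\times G\times G$ is also algebraic, as the fibre square of $\Omega\times G$ over $e$. Rescale $\kappa_v$ so that it exceeds $(2r+3)^2$ at the other vertices.

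**Strands.** Take small parameters $\delta_0\gg\delta_1\gg\dots\gg\delta_r\gg\epsilon>0$, and put $\theta_g=\sum_{l\ge1}\delta_lg_la_l$. Fix $u$ for the moment. The curves $\{f_i=\theta_g\}$, for $g\in G$, are $2^r$ disjoint parallel copies of $c_i$, in lexicographic order. We call them *strands*.

Let $v$ be a crossing of $c_i$ and $c_j$, with the marked edge on $c_i$. Let $g^v\in G$ index the last strand of $c_i$ met near $v$ when travelling along $c_j$. The strand $g$ of $c_i$ crosses the strand $g'$ of $c_j$ once near $v$. Around this crossing use the coordinates
$$\zeta=\big(\pm(f_j-\theta_{g'}),\ \pm(f_i-\theta_g)\big)/\epsilon .$$
The strand of $c_i$ is the horizontal axis and that of $c_j$ is the vertical axis. The signs are chosen to orient both positively. The discs $|\zeta|\le2r+3$ around the various crossings are disjoint, and each meets only its own two strands.

**Switches.** At each such crossing add the *rings* $|\zeta|^2+\kappa_v=4l^2$, for $l=1,\dots,r$. A *gap at $c$ with parameter $\sigma$* is the removal of the set $\{|\zeta-c|^2+\kappa_v<\sigma\}$. The term $\kappa_v$ is negligible near $v$, and prevents these equations from having solutions near the other points of $c_i\cap c_j$. For the small parameters used below, a gap removes a short open arc if $\sigma>0$, and nothing if $\sigma<0$.

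Put $\sigma_l=\delta_0\,g_l^v\,g_l\,a_l$. Make the following gaps:

- with parameter $\delta_0$: at $(0,1)$, and at the midpoints of the three quarters of each ring that lie outside the first quadrant;
- with parameter $-\sigma_l$: at $(2l+1,0)$;
- with parameter $\sigma_l$: at the midpoint of the first-quadrant quarter of the $l$-th ring.

Both incoming half-axes are joined to $(2,0)$. If $g_l=g^v_l$, the point $(2l,0)$ is joined onwards along the horizontal axis. Otherwise it is joined along its ring to the outgoing vertical half-axis. Exactly one of these two connections is present. So the switch is a union of two disjoint trees, each containing one exit. Both entries lead to the horizontal exit if $g=g^v$, and to the vertical exit otherwise.

Let $S_u$ be the union of the strands and rings, with the gaps removed. Contracting the trees in the switches gives a directed graph with exactly one outgoing edge at each vertex. Each component of such a graph has exactly one cycle.

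Follow a directed path arriving near $v$. It runs parallel to $c_j$ until it meets the strand $g^v$. It then stays on that strand and leaves parallel to the marked edge. All directed paths therefore merge into one cycle, which follows $\gamma$. Hence $S_u$ is connected and has a single cycle. This cycle is a simple closed curve that is nonzero modulo $2$, so it is isotopic to the core.

**Parameters.** This description holds, and all strands, rings and boundaries of gap discs cross normally, once the parameters are successively small enough. The required smallness is locally uniform in $u$. By (S5) we may take each parameter of the form $\eta_k(|u|^2)$. Then (S2) trivializes $S=\bigcup_u\{u\}\times S_u$.

**Principality.** The function $\mathbf 1_S$ is the sum of the indicator functions of the strands and rings, minus those of their double points, minus those of the removed arcs. We have used the same formulas on every sheet. So, after summing over $g$ or $(g,g')$, each term is the push-forward from $\Omega\times G$ or $\Omega\times G\times G$ of the indicator function of a set defined by regular equations and at most one strict inequality. By (P1), $e(S)$ is principal. ∎

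### 4.3. Replacing the spine

**Proposition 4.4.** *Let $T$ be round, with its interior identified with a union of components of a nonsingular algebraic set in $\mathbb R^a$. Then $T$ has a principal spine.*

*Proof.* We construct closed principal sets $K'_i$ and controlled diffeomorphisms $T\smallsetminus K_i\to T\smallsetminus K'_i$ that fix $\partial T$. The last $K'_i$ is then a spine.

Suppose step $i-1$ is done. Transport the neighbourhood $\mathbb R^\nu\times Q$ of $K_i\smallsetminus K_{i-1}$ into $T\smallsetminus K'_{i-1}$. By (S1) we may assume that its embedding is Nash on $\mathbb R^\nu\times\operatorname{int}Q$, since a sufficiently small correction extends by the identity and is controlled. Apply Lemma 4.3 to $\Sigma=\Sigma\times0\subset Q$, and put $K'_i=K'_{i-1}\sqcup e(S)$. This set is closed and principal.

A thin smooth neighbourhood of $\Theta$ in $Q$ is isotopic to a tubular neighbourhood of the core, as one sees by retracting the trees. So $Q\smallsetminus\Theta$ is an open collar on $\partial Q$. This holds semialgebraically, by (S1) on a compact part and (S2) near $\Theta$. The complements of $S$ and of $\mathbb R^\nu\times\text{core}$ in $\mathbb R^\nu\times Q$ are therefore diffeomorphic, by a fibre-preserving map that is the identity near the boundary. Extend this map by the identity. It is controlled by the last condition of Definition 3.1. ∎

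## 5. Local study of $\mathscr C(\mathbb R^n)$

### 5.1. Decomposition along a flag

We use a variant of the three-scale decomposition of [K, §4.2]. Let $S=\mathscr C^{(p,q)}$. An *$S$-flag* of $\Gamma$ is a pair of subspaces $V\subset V'$, of dimensions $p$ and $p+q$, each spanned by its intersection with $\Gamma$, such that $V$ contains the identity component of $\Gamma$. To such a flag we attach
$$\pi_S=(\Gamma\cap V')+V\in S,\qquad \Lambda_S=(\Gamma\cap V)^*\oplus\operatorname{pr}_{V'^\perp}\Gamma ,$$
where the dual is taken inside $V$. The group $\Lambda_S$ is discrete, and it is zero exactly when $\Gamma=\pi_S$.

Fix a $C^\infty$ function $\varphi$ on $[0,\infty)$ with $\varphi(0)=1$, $\varphi'<0$ on $[0,1)$, and $\varphi=0$ on $[1,\infty)$. For a discrete $\Lambda\neq0$, define $\rho(\Lambda)>0$ by
$$\sum_{v\in\Lambda\smallsetminus0}\varphi(\rho(\Lambda)|v|)=1,$$
and put $\rho(0)=0$. If $\lambda$ is the length of a shortest nonzero vector, then $c\le\rho\lambda<1$, where $\varphi(c)=\frac12$. So $\rho$ depends only on the vectors shorter than $\lambda/c$. It is continuous, homogeneous of degree $-1$, and $C^\infty$ on each type. Put $\rho_S=\rho(\Lambda_S)$.

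A sequence $\Gamma_i$ tends to $\Gamma^0\in S$ if and only if, for large $i$, it has $S$-flags with $\pi_S\to\Gamma^0$ and $\rho_S\to0$. Sufficiency follows from the definition of the topology, since $\Gamma\cap V$ becomes dense exactly when its dual tends to zero. For necessity, lift to $\mathfrak S$, pass to convergent subsequences, and use the flags spanned by the first $p$ and $p+q$ vectors of $e$.

Let $B$ be a small ball around $\Gamma^0$ in $S$, and let $\delta$ be small. The sets
$$O(B,\delta)=\{\Gamma\text{ having an }S\text{-flag with }\pi_S\in B,\ \rho_S<\delta\}$$
thus form a basis of neighbourhoods of $\Gamma^0$. The flag is unique there: $V$ is spanned by the very short elements of $\Gamma$, and $V'$ by the elements that are not very long.

### 5.2. End of the proof of Theorem B

We check that the maps $(\pi_S,\rho_S)$, on small enough neighbourhoods of the strata, are control data in the sense of Mather [Ma].

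The map $\pi_S$ commutes with elements of $\mathrm{GL}_n(\mathbb R)$ near the identity, so it is a submersion on every stratum. Consider the linear map that is $\lambda$ on $V$, $1$ on $V'\cap V^\perp$, and $\lambda^{-1}$ on $V'^\perp$. It fixes $\pi_S$ and multiplies $\rho_S$ by $\lambda$. Hence $(\pi_S,\rho_S)$ is a submersion on every stratum $S'\ne S$.

Let $\Gamma'\in S'$ be near $S$, and let $\Gamma$ tend to $\Gamma'$, with $S'$-flag $(W,W')$. The $S$-flag $(V,V')$ of $\pi_{S'}\Gamma$ satisfies $W\subset V\subset V'\subset W'$, and it is also an $S$-flag of $\Gamma$. The definitions give
$$\pi_S\pi_{S'}\Gamma=\pi_S\Gamma,\qquad\Lambda_S(\pi_{S'}\Gamma)=\Lambda_S(\Gamma)\cap W^\perp\cap W' .$$
Every other vector of $\Lambda_S(\Gamma)$ projects orthogonally to a nonzero vector of $\Lambda_{S'}(\Gamma)$, so its length tends to infinity. Since $\Lambda_S(\Gamma')\ne0$, we get $\rho_S\pi_{S'}=\rho_S$ near $\Gamma'$. These identities also show that $\pi_S$ and $\rho_S$ are continuous. With Proposition 2.2, this proves Theorem B. ∎

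### 5.3. Euler characteristics

**Lemma 5.1.** *Every stratum $\mathscr C^{(p',q')}$ with $q'\ge2$ is balanced.*

*Proof.* Call this stratum $S'$. It fibres over a flag manifold with fibre $\mathrm{GL}_{q'}(\mathbb R)/\mathrm{GL}_{q'}(\mathbb Z)$. A finite cover of this fibre carries a free action of $\mathrm{SO}(2)$. Hence $\chi(S')=0$.

Let $\Gamma^0$ be a point of type $(p,q)$ in the frontier of $S'$. Then $(p',q')=(p-a,q+a+b)$, with $a,b\ge0$ not both zero. An element of $O(B,\delta)\cap S'$ is determined by $\pi_S$, by the two summands of $\Lambda_S$, and by two successive extensions. The first extension reconstructs $\Gamma\cap V'$ and ranges over $\operatorname{Hom}(\mathbb Z^q,V/(\Gamma\cap V))$, a torus of dimension $aq$. The second reconstructs $\Gamma$ and ranges over $\operatorname{Hom}(\mathbb Z^b,V'/(\Gamma\cap V'))$, a torus of dimension $b(a+q)$.

By rescaling, $O(B,\delta)\cap S'$ is homotopy equivalent, compatibly with shrinking $B$ and $\delta$, to an iterated bundle with these fibres over
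$$\mathscr C^{(0,a)}(\mathbb R^p)\times\mathscr C^{(0,b)}(\mathbb R^{n-p-q}).$$
Its Euler characteristic vanishes if either torus has positive dimension. Otherwise $q=ab=0$. Then $a\ge2$ or $b\ge2$, and the base has Euler characteristic zero by the first paragraph. ∎

### 5.4. The strata with $q\le1$

These strata need separate treatment, and this is where parity enters.

**Lemma 5.2.** *Let $n$ be even. There is a compact semialgebraic set $X_0\subset\{q\le1\}$, containing all vector subspaces and semialgebraically homeomorphic to an algebraic set, such that every $\mathscr C^{(p,1)}\smallsetminus X_0$ is balanced or empty.*

*Proof.* Let $J$ be an orthogonal complex structure on $\mathbb R^n$, and write $\Pi_V$ for the orthogonal projector onto $V$. Consider the compact algebraic set of quadruples $(V,L,A,t)$, where $V$ has even dimension, $L$ is a complex line orthogonal to $V$, and $A$ is a traceless symmetric endomorphism with $A^2=(1-t^2)\Pi_L$. For $|t|<1$, let $v$ be a unit eigenvector for the positive eigenvalue of $A$.

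Map the quadruple to $V\oplus\Delta$, where
$$\Delta=\tfrac t{1-t}\,\mathbb Zv\quad(0<t<1),\qquad\Delta=\mathbb Rv+\tfrac{1+t}{-t}\,\mathbb Z\,Jv\quad(-1<t<0),$$
and $\Delta=0,\ \mathbb Rv,\ L$ for $t=1,0,-1$ respectively. This map is continuous and semialgebraic, and it is injective off $\{t^3=t\}$. On $\{t^3=t\}$ its value is the subspace with projector
$$\Pi_V+\tfrac12\big((1-t)\Pi_L+A\big).$$
Let $X_0$ be the union of its image with the set of all subspaces. The orthogonal projectors form an algebraic set, so Lemma 2.1 makes $X_0$ algebraic.

We have $\mathscr C^{(p,1)}=\mathrm{Fl}_p\times(0,\infty)$, where $\mathrm{Fl}_p$ is the manifold of flags $V\subset V'$ of dimensions $p$ and $p+1$. Put $\ell=V'\cap V^\perp$. Then $X_0$ meets this stratum in $R_p\times(0,\infty)$, where $R_p$ is defined by $J\ell\perp V$ for even $p$, and by $J\ell\subset V$ for odd $p$. Taking orthogonal complements exchanges $R_p$ and $R_{n-1-p}$, so we may assume that $p$ is even. Then $R_p$ is a closed submanifold of codimension $p$.

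Over a fixed $V$, the fibres of $\mathrm{Fl}_p$ and $R_p$ are the projective spaces of $V^\perp$ and $(V+JV)^\perp$. Both vector spaces have even dimension, so both fibres have Euler characteristic $0$. Over a fixed $V'$, the fibres are the projective spaces of $V'$ and of the kernel of the skew form $Jx\cdot y$ on $V'$. Both vector spaces have odd dimension, so both fibres have Euler characteristic $1$.

Thus $\psi=\mathbf 1_{\mathrm{Fl}_p}-\mathbf 1_{R_p}$ pushes forward to zero on both Grassmannians, and $\mathsf D\psi=(-1)^{\dim\mathrm{Fl}_p}\psi$. The indicator function of $\mathscr C^{(p,1)}\smallsetminus X_0$ is the push-forward of $\psi\otimes\mathbf 1_{(0,\infty)}$ under the proper map $\mathrm{Fl}_p\times[0,\infty]\to\mathscr C$. Since $\mathsf D\mathbf 1_{(0,\infty)}=-\mathbf 1_{[0,\infty]}$ and the two ends contribute zero, condition (1) holds. ∎

## 6. Algebraization

### 6.1. Proof of Theorem D

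By Lemma 3.6 we may assume that all layers have vanishing bordism class. This condition is invariant under homeomorphisms of filtered spaces, because Stiefel–Whitney classes are topological invariants. Being balanced is also invariant, because it is expressed through local cohomology. Theorem D therefore follows, by induction on the number of layers, from the next proposition.

**Proposition 6.1.** *Under these assumptions there is a compact semialgebraic set $X'\supset X_0$, filtered semialgebraically with smooth layers, and a homeomorphism of filtered spaces $X\to X'$ that fixes $X_0$. The set $X'_1$ is semialgebraically homeomorphic to an algebraic set containing the given model of $X_0$ as an algebraic subset.*

*Proof.* Re-embed $X$ in some $\mathbb R^N$ so that $X_0$ is its algebraic model. Put $U=X_1\smallsetminus X_0$ and $Y=X\smallsetminus X_0$. If $U$ is compact, the Nash–Tognoli theorem [BCR, §14.1] suffices. We assume it is not.

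**An algebraic hypersurface.** By Proposition 3.5, $U$ bounds a round manifold $T$. Take its control $\phi$ to be Nash in the interior. By (S3), identify $\operatorname{int}T$ with a union of components of a nonsingular algebraic set $\mathcal T\subset\mathbb R^a$ on which $\phi$ is polynomial. Proposition 4.4 gives a principal spine $K$, with a controlled diffeomorphism $c:U\times(0,1]\to T\smallsetminus K$.

Let $P$ be given by Lemma 4.1, and put
$$\alpha(x)=\sup\big(\{0\}\cup\{t\in(0,1]:P(x,t)<0\}\big),\qquad w(x)=1+|x|^2 .$$
The function $\alpha$ is continuous, has zero set $K$, and is Nash where $0<\alpha<1$. The set
$$V_k=\{x\in\mathcal T:P(x,\eta_k(w))=0\}=\{x\in\mathcal T:\alpha=\eta_k(w)\}$$
is algebraic. By (S5), for large $k$ it lies in $c(U\times(0,\frac12))$. In particular it avoids the unwanted components of $\mathcal T$.

**Extension over the higher layers.** Regard $\alpha$ and $w$ as functions of $(y,t)\in U\times(0,\frac12]$. Since $c$ is controlled and $T$ is proper, they have the following properties:

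- $\alpha$ extends continuously by zero to $t=0$;
- $w$ is bounded when $y$ stays in a compact set;
- $w\to\infty$, uniformly in $t$, as $y\to X_0$.

Extend them to positive continuous semialgebraic functions on $Y\times(0,\frac12]$ with the same properties, smooth over each higher layer. This is done layer by layer, using the semialgebraic Tietze theorem and (S1). Put $w_0(y)=1/\operatorname{dist}(y,X_0)$, and define
$$f_0=\log\frac{t}{\eta_k(w_0)},\qquad f_1=\log\frac{\alpha}{\eta_k(w)} .$$
The set $\{f_0=0\}$ is a graph over $Y$, and its union with $X_0\times0$ is a copy of $X$. We set
$$X'=(X_0\times0)\cup\{f_1=0\}.$$
We compare the two zero sets by a flow, using curve selection as in Durfee's study of neighbourhoods [Du].

**A vector field.** Embed $Y\times(0,\frac12)$ by the coordinates $(y,t,\alpha,w,w_0)$. Choose a semialgebraic stratification satisfying Verdier's condition (w), each stratum of which is smoothly contained in the product of a layer with $(0,\frac12)$. On such a stratification, a vector tangent to a stratum extends locally to a rugose vector field. Rugose fields are continuous, can be patched by partitions of unity, and have continuous local flows that preserve the strata [V, §§2, 4].

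Let $\mu(y,t)\in[0,\infty]$ be the infimum of $|(dy,dw,dw_0)(v)|$ over the vectors $v$ tangent to the stratum that satisfy $d\log t(v)>1$ and $d\log\alpha(v)>1$. We claim that $\mu\to0$ at every point of $Y\times0$.

By curve selection it is enough to check this along a semialgebraic arc $\gamma(s)$ that lies in one stratum and tends to such a point as $s\to0$. Along the arc $y,w,w_0$ are bounded, so their images under $s\,d/ds$ tend to zero. The images of $\log t$ and $\log\alpha$ tend to positive limits. The vector $v=Cs\gamma'(s)$, with $C$ large, proves the claim.

For each $R$, the function $\sup_{w_0(y)\le R}\mu(y,t)$ thus tends to zero with $t$. Being a semialgebraic family, these functions have only finitely many orders of vanishing. So there are $\omega>0$ and a continuous semialgebraic $\delta>0$ on $Y$ such that $\mu<t^\omega$ on $\mathcal O=\{0<t<\delta(y)\}$. We may assume that $\delta<\frac12$, that $\delta^\omega<\frac12$, and that $\delta\to0$ at $X_0$. Patching gives a rugose field $\xi$ on $\mathcal O$ with
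$$\xi\log t>1,\qquad\xi\log\alpha>1,\qquad|\xi(y,w,w_0)|<t^\omega .\tag{2}$$
This field does not depend on $k$. Since $|d\log\eta_k(w)|\le|dw|$, we have $\xi f_0>\frac12$ and $\xi f_1>\frac12$ for every $k$.

**The flow.** By (S5), for large $k$ the closed set $\mathcal N=\{f_0\le0\}\cup\{f_1\le0\}$ lies in $\mathcal O$. By (2), on the part of a trajectory below height $t$, the coordinates $(y,w,w_0)$ vary by at most $t^\omega/\omega$. In particular $y$ stays in a compact subset of $Y$.

Followed backwards, a trajectory through a point of $\mathcal N$ stays in $\mathcal N$ and has $t\to0$, so $f_0$ and $f_1$ tend to $-\infty$. Followed forwards, it leaves $\mathcal N$. It therefore crosses each of the two zero sets exactly once. This defines a homeomorphism $\{f_0=0\}\to\{f_1=0\}$ that respects the layers. It moves $y$ by an amount tending to zero at $X_0$, so it extends by the identity to a homeomorphism $X\to X'$.

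The inequality $\xi f_1>0$ shows that the layers of $X'$ are smooth and that $V_k$ is nonsingular.

**Gluing.** The first layer of $X'$ is $V_k$. Since $c$ is controlled, a sequence in $V_k$ tends to $z\in X_0$ exactly when it leaves every compact set and its image under $\phi_0$ tends to $z$.

By Hironaka's theorem, $V_k$ is a dense Zariski open subset of a compact nonsingular algebraic set $\overline V$ on which $\phi_0$ extends regularly with values in $\mathbb RP^N$. As $\phi_0$ is bounded, the extension takes values in $\mathbb R^N$. It maps $\overline V\smallsetminus V_k$ into $X_0$. So $X'_1$ is the gluing of $\overline V$ to $X_0$ along this map, and Lemma 2.1 applies. ∎

### 6.2. Proof of Theorem C

Let $n$ be even. Filter $\mathscr C$ by starting with the set $X_0$ of Lemma 5.2. Add the layers $\mathscr C^{(p,1)}\smallsetminus X_0$, and then the strata with $q\ge2$ in order of increasing $q$. Each stage is closed, because $q$ drops on the frontier of a stratum. All layers are balanced by Lemmas 5.1 and 5.2, and the last one is the set of lattices. Theorem D gives the result.

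Let $n$ be odd. The link of the trivial subgroup is the union of its intersections with the strata $\mathscr C^{(0,q)}$, for $q\ge1$. For $q\ge2$ these have Euler characteristic zero by Lemma 5.1. For $q=1$ the intersection is $\mathbb RP^{n-1}$. So the link has Euler characteristic $1$. This number is a topological invariant, and Sullivan's theorem shows that $\mathscr C$ is not homeomorphic to a real algebraic set. ∎

**Remark 6.2.** Two natural strengthenings of Theorem C fail for even $n\ge4$.

First, rotations cannot act by regular maps. A closed subgroup fixed by $\mathrm{SO}(n-1)$ either lies in the axis or contains the orthogonal hyperplane. So the fixed set consists of two disjoint segments, and it is not algebraic.

Second, $\mathscr C$ is not homeomorphic to a complex variety. The stratum of type $(1,2)$ has odd dimension $3(n-1)$, so Lemma 5.1 gives $\mathsf D\mathbf 1_{\mathscr C}=-1$ along it. The links of its points thus have Euler characteristic $2$, whereas links in complex varieties have Euler characteristic $0$ [Su].

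## 7. Some open questions

1. The homeomorphism in Theorem C comes from a flow. Can it be chosen semialgebraic?
2. Is there an explicit algebraic model of $\mathscr C(\mathbb R^4)$? Can one be found on which $\mathrm U(2)$ acts by regular maps?
3. Kloeckner's problem of computing the intersection homology of $\mathscr C(\mathbb R^n)$ is not treated here. Can the description of neighbourhoods in Section 5 reduce it to the cohomology of the groups $\mathrm{GL}_q(\mathbb Z)$ with coefficients?
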